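\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\sv}{\langle\sigma_{eff}v\rangle}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\begin{center}
{\Large\bf Boundary Localized Terms and Thermal Kaluza-Klein\\[2pt] Dark Matter near 10 TeV}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Boundary-localized kinetic terms (BLKT) relax the relic density bound on the lightest Kaluza-Klein particle (LKP) of universal extra dimension models. With such terms for the electroweak gauge bosons the upper limit on its mass has been put at 2.4 TeV. We show that the same model allows a mass four times larger. A BLKT places the level-2 gauge boson above the threshold of two level-1 bosons by an amount which is only cubic in the boundary parameter, while it couples that boson to Standard Model pairs at first order. Over a broad range of parameters freeze-out therefore proceeds through a resonance, at order $g^2$ rather than $g^4$. We obtain this leading-order rate and the relic density in closed form. The observed density is reproduced by a $W_3^{(1)}$ of mass 9.5 TeV, with $R^{-1}=11.5$ TeV, and by a $B^{(1)}$ of mass 7 TeV which coannihilates with $W^{(1)}$. For arbitrary non-negative BLKTs and colourless coannihilation we derive a bound on the order-$g^2$ rate which is sharp in the non-relativistic limit. At that order it limits the LKP mass to about 11 TeV. Both candidates lie below the present direct detection limits.

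\vskip 5pt\noindent
\texttt{PACS Nos:~11.10.Kk, 14.80.Rt, 95.35.+d}\\
\texttt{Key Words:~Universal Extra Dimension, Dark Matter, Resonant Annihilation}
\end{abstract}

\section{Introduction}

The dark matter (DM) density is known to one per cent, $\Omega h^2=0.120\pm0.001$ \cite{Planck}. If the DM is a thermal relic this number fixes its annihilation rate, and in a theory with known couplings it becomes an upper limit on the mass. Such a limit tells us how far an experiment has to reach in order to test the theory.

Universal extra dimension (UED) models \cite{acd} are of this kind. Every Standard Model (SM) field propagates on an orbifold $S^1/Z_2$ of radius $R$, and reflection about the midpoint of the interval stabilizes the lightest Kaluza-Klein (KK) particle, the LKP. Calculations with level-1 states alone gave an LKP mass of about 1 TeV or less \cite{early}. Kakizaki, Matsumoto, Sato and Senami noticed that level-2 states lie close to the threshold of two level-1 states and enhance the annihilation \cite{kaki}. In minimal UED \cite{cms} these states couple to SM pairs only through loops, and their inclusion leads to $R^{-1}\simeq1.3$--$1.5$ TeV \cite{bkp,iks}. That region is now excluded by the LHC \cite{avnish}, unless the cosmological history is altered \cite{grs}.

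Non-minimal UED (nmUED) treats the boundary-localized kinetic terms (BLKT) as free parameters \cite{blkt}. Datta, Dey, Raychaudhuri and Shaw \cite{ddrs} showed that this relaxes the relic density bound. They found that $R^{-1}$ can be 2 TeV or more for a $B^{(1)}$ LKP, and they obtained a mass near 4 TeV for a $W_3^{(1)}$ LKP from its self-annihilation alone. Flacke, Kang, Kong, Mohlabeng and Park \cite{fkkmp} later analysed general BLKTs for the electroweak gauge bosons and reported an upper limit of 2.4 TeV on the LKP mass. A study with freely varied KK masses and the loop-induced level-2 couplings of minimal UED reached a few TeV \cite{iks}.

Resonant annihilation is an old idea \cite{gs}, and tree-level KK resonances have been used in other settings. Examples are a non-universal extra dimension \cite{rsu}, a six-dimensional model \cite{acs} and extra-dimensional dark sectors \cite{lt}. The closest relative of the process studied here occurs in the four-dimensional spin-1 triplet model of Abe and collaborators \cite{abe}. That model also admits DM masses of order 10 TeV, but its additional gauge coupling, and with it the mass of the resonance, is a free parameter.

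Here we show that in nmUED the resonance is a consequence of the spectrum and that it dominates freeze-out, including at BLKT strengths used in \cite{ddrs,fkkmp}. A single boundary term of moderate size then raises the thermal LKP mass to 9.5 TeV, with no new fields and with standard cosmology. We also show that no other choice of BLKTs with colourless coannihilation does much better. All results are at leading order in the gauge couplings, and every number follows from the formulae displayed. The size of the higher-order effects is estimated separately.

Section II derives the properties of the spectrum that we need, and Section III the annihilation rate. Section IV contains the LKP masses and the upper bound. Direct detection is discussed in Section V, before we conclude. The couplings and widths are derived in an Appendix.

\section{Non-minimal UED at the second level}

We use the model and conventions of \cite{ddrs}. For a gauge field
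\begin{equation}
S=-\frac14\int d^4x\,dy\left[F_{MN}F^{MN}+r\{\delta(y)+\delta(y-\pi R)\}F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
where $y$ runs over the covering circle. The Higgs doublet $\Phi$ and the $Z_2$-even chirality of each fermion have analogous terms. Each field has its own strength $R_i=r_i/R\ge0$. Since the KK masses of interest exceed $m_W$ by two orders of magnitude, we neglect electroweak symmetry breaking in the relic density. Gravity is ignored.

It is convenient to put
\begin{equation}
z=\frac{2y}{\pi R}-1,\qquad \rho=\frac{r}{\pi R},\qquad \theta_n=\frac{\pi}{2}M_{(n)},\qquad M_{(n)}=m_nR .
\end{equation}
On $-1\le z\le1$ the wave-functions obey
\begin{equation}
\psi_n''=-\theta_n^2\psi_n,\qquad \psi_n'(\pm1)=\pm\rho\,\theta_n^2\,\psi_n(\pm1),
\label{modes}
\end{equation}
and they are orthonormal with respect to the average
\begin{equation}
\langle u\rangle_\rho=\frac{1}{2(1+\rho)}\left[\int_{-1}^1u\,dz+\rho\{u(1)+u(-1)\}\right].
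\label{avg}
\end{equation}
Thus $\psi_0=1$, while $\psi_n\propto\sin\theta_nz$ for odd $n$ and $\psi_n\propto\cos\theta_nz$ for even $n$. The two mass conditions, $\cot\theta_n=\rho\theta_n$ and $\tan\theta_n=-\rho\theta_n$, combine into
\begin{equation}
\theta_n+\arctan(\rho\theta_n)=\frac{n\pi}{2}.
\label{spec}
\end{equation}
Normalization fixes the boundary values $b_n=\psi_n(1)$, which we take positive:
\begin{equation}
b_n^2=\frac{2(1+\rho)}{1+\rho+\rho^2\theta_n^2}\qquad(n\ge1).
\end{equation}

Differentiating eq.~(\ref{spec}) gives
\begin{equation}
\frac{d\ln\theta_n}{d\rho}=-\frac{1}{1+\rho+\rho^2\theta_n^2}.
\label{flow}
\end{equation}
All masses fall with $\rho$, so the LKP belongs to the field with the largest BLKT. Higher levels fall more slowly, so $m_n\ge n\,m_1$. Define the mass ratio and the detuning by
\begin{equation}
\mu=m_2/m_1,\qquad\delta=\mu-2 .
\end{equation}
By eq.~(\ref{flow}) $\delta$ increases strictly from zero. For small $\rho$ one has $d\ln\mu/d\rho\simeq\rho^2(\theta_2^2-\theta_1^2)\simeq3\pi^2\rho^2/4$, and therefore
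\begin{equation}
\delta=\frac{\pi^2}{2}\rho^3+{\cal O}(\rho^4).
\label{cubic}
\end{equation}

Two couplings of a level-2 gauge boson are needed, and both are derived in Appendix A. In units of the SM gauge coupling, its coupling to two zero modes of a field with parameter $\rho_f$ is
\begin{equation}
\kappa=\langle\psi_2\rangle_{\rho_f}=\frac{\rho_f-\rho}{1+\rho_f}\,b_2 ,
\label{kappa}
\end{equation}
and its Yang-Mills coupling to two level-1 gauge bosons is
\begin{equation}
c=\langle\psi_1^2\psi_2\rangle_\rho=\frac{2\rho^3\theta_1^2\,b_1^2\,b_2}{(1+\rho)(\mu^2-4)} .
\label{c}
\end{equation}
With eq.~(\ref{cubic}) one checks that $c$ tends to its UED value $1/\sqrt2$ as $\rho\to0$.

Eqs.~(\ref{cubic})--(\ref{c}) contain the mechanism. The coupling which forms the resonance is of order one, and the coupling through which it decays to SM particles is of order $\rho$. Fields without a BLKT are heavier than the LKP by a fraction of order $\rho$, so they drop out of the plasma. The resonance itself moves only at order $\rho^3$, and it moves to the side on which it can be produced. For example, $r/R=0.7$ gives $|\kappa|=0.28$ and a level-1 splitting of 22\%, while $\delta$ is only 0.025.

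\section{Calculation of the relic density}

Let $m$ be the LKP mass, $x=m/T$, and $n$ the total density of level-1 particles. As usual \cite{gs}, scattering on the SM plasma keeps these particles in kinetic and in relative chemical equilibrium. Their equilibrium density is
\begin{equation}
n_{eq}=\frac{m^2T}{2\pi^2}K_2(x)\,g_{eff},\qquad g_{eff}\simeq\sum_ig_i(1+\Delta_i)^{3/2}e^{-x\Delta_i},\qquad\Delta_i=\frac{m_i-m}{m}.
\end{equation}

Consider a level-2 multiplet $X$ with $g_X$ states and mass $m_X=\mu m$. Let $\Gamma_{in}$ be its width into two level-1 particles and $\Gamma_{out}$ its width into two SM particles. The equilibrium decay rates per unit volume are
\begin{equation}
\gamma_{in,out}=\frac{g_Xm_X^2T}{2\pi^2}K_1(\mu x)\,\Gamma_{in,out}.
\end{equation}
With $u=(n/n_{eq})^2$ and $u_X=n_X/n_X^{eq}$, decays and inverse decays give
\begin{align}
\dot n+3Hn&=-2\gamma_{in}(u-u_X),\label{b1}\\
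\dot n_X+3Hn_X&=\gamma_{in}(u-u_X)-\gamma_{out}(u_X-1).\label{b2}
\end{align}
In the cases below the total width is tens of GeV or more, while $H\sim10^{-13}$ GeV. The left-hand side of eq.~(\ref{b2}) is then negligible, and
\[
u_X=\frac{\gamma_{in}u+\gamma_{out}}{\gamma_{in}+\gamma_{out}} .
\]
Eq.~(\ref{b1}) takes the standard form $\dot n+3Hn=-\sv(n^2-n_{eq}^2)$ with
\begin{equation}
\sv=\frac{4\pi^2g_X\,\mu^3\epsilon}{g_{eff}^2\,m^2}\,\frac{xK_1(\mu x)}{K_2(x)^2},\qquad
\epsilon=\frac1{m_X}\,\frac{\Gamma_{in}\Gamma_{out}}{\Gamma_{in}+\Gamma_{out}} .
\label{sv}
\end{equation}
In nmUED both widths arise at tree level, so this is of order $g^2$. The non-resonant $2\to2$ reactions begin at order $g^4$.

For the relic density we use the standard freeze-out approximation \cite{gs}, with the same normalization as in \cite{ddrs}:
\begin{equation}
\Omega h^2=\frac{1.04\times10^9\ {\rm GeV}^{-1}}{M_{Pl}\sqrt{g_*}\,J(x_F)},\qquad J(x_F)=\int_{x_F}^\infty\frac{dx}{x^2}\,\sv ,
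\label{omega}
\end{equation}
\begin{equation}
x_F=\ln\left(\frac{15}{8}\sqrt{\frac52}\;\frac{g_{eff}}{2\pi^3}\,\frac{mM_{Pl}\sv}{\sqrt{g_*x_F}}\right)_{x=x_F}.
\label{xf}
\end{equation}
Freeze-out takes place at a temperature of a few hundred GeV, so we take $g_*=106.75$. Then $\Omega h^2=0.120$ requires
\begin{equation}
J(x_F)=J_0=6.87\times10^{-11}\ {\rm GeV}^{-2}.
\end{equation}

We will consider spectra in which $g_0$ of the 220 level-1 states have mass $m$. The others have no BLKT and hence mass $1/R=(1+\Delta)m$. In that case
\[
g_{eff}=g_0\left(1+\zeta e^{-x\Delta}\right),\qquad\zeta=\frac{220-g_0}{g_0}(1+\Delta)^{3/2}.
\]
We expand $g_{eff}^{-2}$ to first order in $\zeta e^{-x\Delta}$ and use
\[
\frac{K_1(\mu x)}{K_2(x)^2}=\sqrt{\frac{2x}{\pi\mu}}\;e^{-x\delta}\left[1-\frac kx+{\cal O}(x^{-2})\right],\qquad k=\frac{15}{4}-\frac{3}{8\mu}.
\]
For the parameters used below each truncation underestimates $J$ by less than one per cent. The integral is now elementary, and the mass which gives the observed density is
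\begin{equation}
m^2=\frac{4\sqrt2\,\pi^{3/2}}{J_0}\,\frac{g_X}{g_0^2}\,\mu^{5/2}\,\epsilon\;{\cal F},\qquad{\cal F}=F(\delta)-2\zeta F(\delta+\Delta),
\label{mass}
\end{equation}
where
\begin{equation}
F(a)=\int_{x_F}^\infty\frac{dx}{\sqrt x}\left(1-\frac kx\right)e^{-ax}
=(1+2ka)\sqrt{\frac\pi a}\,\erfc\sqrt{ax_F}-\frac{2k}{\sqrt{x_F}}\,e^{-ax_F}.
\end{equation}

\section{Dark Matter relic density with the level-2 resonance}

We use the SM couplings run to the resonance mass, about 20 TeV: $\alpha_2=0.031$, $\alpha_Y=0.0108$ and $\alpha_3=0.068$. In the first two subsections only gauge bosons have BLKTs.

For $R_W>0$ the triplet $W^{(2)}$, with $g_X=9$, is lighter than $2/R$. It cannot decay to KK fermions or KK Higgs bosons, and its coupling to two SM gauge bosons vanishes by orthogonality. The open channels are $W^{(1)}W^{(1)}$, the twelve SM fermion doublets and the SM Higgs doublet. From Appendix A,
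\begin{equation}
\frac{\Gamma_{in}}{m_X}=\frac{\alpha_2c^2}{48}\,\beta^3\left(\mu^4+20\mu^2+12\right),\qquad
\frac{\Gamma_{out}}{m_X}=\frac{25}{24}\,\alpha_2\kappa^2,\qquad\beta^2=1-\frac4{\mu^2}.
\label{widths}
\end{equation}
Table \ref{t:1} lists the quantities which enter eq.~(\ref{mass}). The first and last rows have BLKT strengths used in \cite{ddrs}. In all rows $W^{(2)}$ decays to SM particles about 90\% of the time or more.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$R_W$&$M_{(1)}$&$M_{(2)}$&$\delta$&$\Delta$&$c^2$&$\kappa^2$&$10^3\epsilon/\alpha_2$\\ \hline\hline
0.6&0.84241&1.69979&0.0178&0.187&0.487&0.0599&2.49\\ \hline
0.7&0.82172&1.66422&0.0253&0.217&0.482&0.0777&4.13\\ \hline
0.8&0.80230&1.63184&0.0339&0.246&0.475&0.0968&6.26\\ \hline
1.0&0.76690&1.57527&0.0541&0.304&0.462&0.138&11.9\\ \hline
1.2&0.73544&1.52768&0.0772&0.360&0.447&0.181&19.3\\ \hline
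\end{tabular}
\caption{Masses and couplings in the $W$ tower when the fermions and the Higgs field have no BLKT.}
\label{t:1}
\end{center}
\end{table}

\subsection{A heavy $B^{(1)}$ LKP}

Take $R_B$ slightly above $R_W$. Then $B^{(1)}$ is the LKP, and it is depleted by the chain
\[
B^{(1)}\Phi\leftrightarrow W^{(1)}\Phi,\qquad W^{(1)}W^{(1)}\to W^{(2)}\to{\rm SM}.
\]
The conversion rate, of order $\alpha_2\alpha_YT^3/m^2$, exceeds $H$ by many orders of magnitude. In the limit $R_B\to R_W$ we have $g_0=12$, and eqs.~(\ref{xf}) and (\ref{mass}) give the left-hand block of Table \ref{t:2}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
&&\multicolumn{3}{c||}{$B^{(1)}$ LKP ($R_B\to R_W$)}&\multicolumn{3}{c|}{$W_3^{(1)}$ LKP ($R_B=0$)}\\ \hline
$R_W$&$x_F$&${\cal F}$&$m$ (TeV)&$R^{-1}$ (TeV)&${\cal F}$&$m$ (TeV)&$R^{-1}$ (TeV)\\ \hline\hline
0.6&27.7&3.86&7.0&8.3&3.82&9.3&11.1\\ \hline
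0.7&28.1&2.37&7.1&8.7&2.36&9.5&11.5\\ \hline
0.8&28.3&1.46&6.9&8.6&1.45&9.2&11.5\\ \hline
1.0&28.6&0.545&5.9&7.7&0.545&7.9&10.3\\ \hline
1.2&28.7&0.204&4.7&6.3&0.204&6.2&8.4\\ \hline
\end{tabular}
\caption{Leading-order LKP mass and compactification scale for $\Omega h^2=0.120$. To the accuracy shown $x_F$ is the same in the two cases.}
\label{t:2}
\end{center}
\end{table}

Exact degeneracy is not needed. For $R_W=0.7$ and $R_B-R_W=0.004$, eq.~(\ref{flow}) makes $B^{(1)}$ lighter than $W^{(1)}$ by one part in $10^3$. This replaces $g_0$ by $9+3e^{0.001x}$ and lowers the mass to 7.0 TeV. The off-diagonal entry of the level-1 mass matrix is $g_Yg_2v^2\langle\psi_1^2\rangle_0/4$, with $v=246$ GeV and $\langle\psi_1^2\rangle_0=1+\rho-\rho b_1^2=0.81$. The mixing angle is then 0.03, so the LKP is almost purely $B^{(1)}$.

The same formulae apply if the partner of $B^{(1)}$ is the level-1 gluon. Then $g_X=24$ and $g_0=27$. The width $\Gamma_{in}$ follows from eq.~(\ref{widths}) with $\alpha_2\to3\alpha_3/2$, and $\Gamma_{out}=\alpha_3\kappa^2m_X$. A gluon BLKT of strength 0.7 gives $\epsilon=6.02\times10^{-3}\alpha_3$, $x_F=29.2$, ${\cal F}=2.31$ and $m=9.1$ TeV. QCD corrections to this number are not small, and it is less reliable than those in Table \ref{t:2}.

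\subsection{What changes for a $W_3^{(1)}$ LKP?}

If $R_W$ is the only non-zero BLKT, the three states of $B^{(1)}$ no longer dilute the rate and $g_0=9$. The results are in the right-hand block of Table \ref{t:2}. For $R_W=0.7$, eq.~(\ref{mass}) reads
\[
m^2=\frac{31.50\times\frac19\times5.837\times(0.031\times4.13\times10^{-3})\times2.36}{6.87\times10^{-11}}\ {\rm GeV}^2,
\]
so that
\begin{equation}
m_{W_3^{(1)}}=9.5\ {\rm TeV},\qquad R^{-1}=11.5\ {\rm TeV}.
\label{best}
\end{equation}
No tuning is involved. The mass stays above 6 TeV while the single parameter $R_W$ changes by a factor of two.

These points belong to the model of \cite{fkkmp}, whose parameter $r_W/L$ is our $\rho$. The limit of 2.4 TeV therefore does not hold once the $W^{(2)}$ pole is retained. Similarly, at $R_W=0.6$ the mass of about 4 TeV found in \cite{ddrs} becomes 9.3 TeV.

\subsection{How heavy can the LKP be?}

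We now allow every field an arbitrary BLKT, $\rho_i\ge0$, and include all level-2 resonances. As in \cite{ddrs}, we assume that the coloured level-1 states are too heavy to coannihilate. Lepton Yukawa couplings are neglected. We first show that the order-$g^2$ rate satisfies
\begin{equation}
\lim_{x\to\infty}\ \sup_{\{\rho_i\}}\ m^2\sv=4\left(\frac{3\pi}{2e}\right)^{3/2}\alpha_2=9.13\,\alpha_2 .
\label{sharp}
\end{equation}

Since $m_n\ge nm_1$, resonances above level 2 cost a further factor $e^{-x}$ and can be dropped. The level-2 states may also decay into one another. In the steady state each $u_X$ is nevertheless a weighted mean of $u$ and 1. Eq.~(\ref{b1}), summed over channels, then implies
\begin{equation}
\sv\le\frac{2}{n_{eq}^2}\sum_{X\to ij}\gamma_{X\to ij},
\label{cut}
\end{equation}
where $i$ and $j$ are level-1 multiplets. For each channel put $D=m_X/m-2$, and let $\rho_*$ be the largest of the $\rho_i$.

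Channels with $D>x^{-1/2}$ are negligible, uniformly in the BLKTs. Indeed, $|\psi_n|^2\le2(1+\rho)$, so by the Cauchy-Schwarz inequality every squared overlap is at most $2(1+\rho_*)$. Further, $\theta_2>\pi/2$ and $\rho\theta_1=\cot\theta_1<1/\theta_1$, so that $\rho_*<(4/\pi^2)(m_X/m)^2$. The contribution of such a channel to $m^2\sv$ is thus at most a polynomial in $x$ and $D$ times $e^{-xD}$.

Now let $D\le x^{-1/2}$. Since $m_2$ decreases with $\rho$, we have $\delta(\rho_*)\le D$, and hence $\rho_*={\cal O}(D^{1/3})$. The level-1 masses of the three fields at the vertex all lie between $m$ and $(1+D)m$. By eq.~(\ref{flow}) their BLKT parameters agree up to ${\cal O}(D)$. Appendix A shows that any $s$-wave coupling is then ${\cal O}(D)$. It contributes at most a constant times $x^{3/2}D^{5/2}e^{-xD}$, which is ${\cal O}(1/x)$.

The remaining $p$-wave widths tend to their UED threshold forms. We write these as
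\begin{equation}
g_X\Gamma_{X\to ij}=(2-\delta_{ij})\,g_ig_j\,w\;m_X\,q^{3/2},\qquad q=\frac{m_X-m_i-m_j}{m},
\label{wdef}
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol and the weights $w$ are given in Table \ref{t:3}. With $p_i=n_i^{eq}/n_{eq}$, the non-relativistic limit of eq.~(\ref{cut}) is
\begin{equation}
m^2\sv\le32\pi^{3/2}\sum_{i,j}p_ip_j\sum_Xw\,h(xq),\qquad h(t)=t^{3/2}e^{-t}.
\label{form}
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Channel&$\Gamma/(m_X\beta^3)$&$w$&Largest $\sum_Xw$\\ \hline\hline
$W^{(2)}\to W^{(1)}W^{(1)}$&$9\alpha_2/8$&$\alpha_2/8$&$3.9\times10^{-3}$\\ \hline
$f^{(2)}\to f^{(1)}V^{(1)}$&$11C\alpha/16$&$11C\alpha/(96\,d_V)$&$1.2\times10^{-3}$\\ \hline
$\Phi^{(2)}\to\Phi^{(1)}V^{(1)}$&$C\alpha/2$&$C\alpha/(12\,d_V)$&$6.5\times10^{-4}$\\ \hline
$V^{(2)}\to f^{(1)}\bar f^{(1)}$&$d\,C\alpha/(6\,d_V)$&$C\alpha/(32\,d)$&$4.1\times10^{-4}$\\ \hline
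$V^{(2)}\to\Phi^{(1)}\Phi^{(1)\dagger}$&$d\,C\alpha/(24\,d_V)$&$C\alpha/(32\,d)$&$4.1\times10^{-4}$\\ \hline
\end{tabular}
\caption{Threshold widths and weights for all colourless channels. Here $V=B,W$ has $d_V=1,3$ and $\alpha=\alpha_Y,\alpha_2$. The matter multiplet has dimension $d$ and Casimir $C$ ($Y^2$ for $B$, and $3/4$ for $W$ with a doublet). Including antiparticles, $g_f=4d$, $g_\Phi=2d$ and $g_V=3d_V$.}
\label{t:3}
\end{center}
\end{table}

The $p_i$ sum to one, the largest weight is $\alpha_2/8$, and $h\le(3/2e)^{3/2}=0.410$. This gives the upper bound in eq.~(\ref{sharp}). To attain it, keep only $R_W$ and choose it so that $\delta=3/(2x)$. Then $\rho\propto x^{-1/3}$, so $x\Delta\to\infty$ and $p_W\to1$, while $\Gamma_{in}/\Gamma_{out}\propto\rho^{5/2}\to0$. Every inequality is saturated, which establishes eq.~(\ref{sharp}).

We turn to the mass, still at leading order in the non-relativistic expansion. The second largest weight, $11\alpha_Y/96$, is 0.32 times the largest. If $q_W$ is the value of $q$ in the $W^{(1)}W^{(1)}$ channel, eq.~(\ref{form}) therefore gives
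\[
m^2\sv\le4\pi^{3/2}\alpha_2\,\tilde h(xq_W),\qquad\tilde h(t)=\max\{h(t),\,0.131\},
\]
whatever the $p_i(x)$ may be. Since $q_W$ does not depend on the temperature, for any $x_0$
\begin{equation}
J(x_0)\le\frac{4\pi^{3/2}\alpha_2}{x_0\,m^2}\,G(x_0q_W),\qquad G(s)=s\int_s^\infty\frac{dt}{t^2}\,\tilde h(t).
\label{G}
\end{equation}
The function $h$ exceeds 0.131 for $0.32<t<4.18$. For $s$ in this interval
\[
G(s)=s\left(\sqrt\pi\,\erfc\sqrt s+0.0245\right).
\]
Above the interval $G=0.131$, and below it $G$ is a weighted mean of 0.131 and $G(0.32)$. Inside it $sG'=G-h$, so a stationary point is a maximum if $s<3/2$ and a minimum if $s>3/2$. There is thus a single maximum, which is $G=0.312$ at $s=0.77$. The $W^{(1)}W^{(1)}$ channel alone gives $s\sqrt\pi\,\erfc\sqrt s$, which reaches 0.294 at $s=0.71$. At fixed $x_0$, all other choices of BLKTs can improve on it by at most 6\% in $J$, or 3\% in the mass.

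The last step does not need a value of $x_F$. The ratio $Y$ of $n$ to the entropy density satisfies $Y\ge Y_{eq}$ and
\[
\frac{d}{dx}\frac1Y\le\sqrt{\frac{\pi g_*}{45}}\,M_{Pl}\,m\,\frac{\sv}{x^2}.
\]
Hence $\Omega h^2\le0.120$ requires $J(x_0)\ge J_0\,[1-Y_{obs}/Y_{eq}(x_0)]$, where $Y_{obs}=4.4\times10^{-10}\,{\rm GeV}/m$. We choose $x_0=27$. The lightest multiplet has at least three states, so $Y_{eq}(27)\ge1.07\times10^{-12}$, and the bracket exceeds 0.96 if $m\ge11$ TeV. Eq.~(\ref{G}) then yields
\begin{equation}
m\lesssim\left(\frac{4\pi^{3/2}\alpha_2\times0.312}{27\times0.96\,J_0}\right)^{1/2}=11\ {\rm TeV}.
\label{ceiling}
\end{equation}
In the same approximation the model with $R_W$ alone gives 10.2 TeV. The corrections retained in eq.~(\ref{mass}) reduce this to the value in eq.~(\ref{best}).

\subsection{Beyond leading order}

We have not performed a complete calculation at order $g^4$. The following are estimates for the point (\ref{best}), and they apply also to the bound (\ref{ceiling}).

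Non-resonant annihilation of a vector triplet leads by itself to a mass of 2--3 TeV \cite{fkkmp,abe}, so it adds no more than about 10\% to $J$. The total width of $W^{(2)}$ is $0.005\,m$. This is a fifth of its distance from threshold and a seventh of the freeze-out temperature, and these ratios control the narrow-width approximation. Electroweak and thermal mass shifts, of order $10^{-3}m$ or less, are small compared with $m\delta$.

The incoming pair has isospin one and feels the attractive potential $-\alpha_2/r$. The Sommerfeld factor multiplies the resonant rate \cite{blu}. For an unscreened $p$-wave it is $(1+\eta^2)\,2\pi\eta/(1-e^{-2\pi\eta})$ with $\eta=\alpha_2/(2\beta)$ \cite{cassel}. This equals 1.35 and would raise the mass by about 15\%.

Loops also shift the detuning. The logarithmic mass correction of \cite{cms}, evaluated at the two scales $m_1$ and $m_2$, indicates a shift of order $(15\alpha_2/8\pi)\ln4\simeq0.03$. This is comparable to $\delta$, so the value of $R_W$ at which the mass peaks is not accurately predicted. The height of the peak is much more stable. The tree-level $\delta$ grows steadily with $R_W$ and can absorb such a shift, while $c^2$ and the SM branching ratio vary by less than 10\% across Table \ref{t:1}. Altogether we expect the largest electroweak masses in Table \ref{t:2} to be good to about 20\%.

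\section{Direct detection of the heavy relic particle}

At the points of Table \ref{t:2} the KK quarks are at least 18\% heavier than the LKP, and their exchange is negligible. Higgs exchange gives the UED amplitude of \cite{hiny} multiplied by $\langle\psi_1^2\rangle_0$. The spin-independent cross section on a nucleon is
\begin{equation}
\sigma^{scalar}=\frac{m_N^4f_N^2}{\pi m^2}\left(\frac{g^2\langle\psi_1^2\rangle_0}{4m_h^2}\right)^2,
\end{equation}
where $f_N\simeq0.3$, and $g=g_Y$ for $B^{(1)}$ and $g=g_2$ for $W_3^{(1)}$. For $R_W=0.7$ this is $5\times10^{-49}$ cm$^2$ for a $B^{(1)}$ of 7 TeV and $3\times10^{-48}$ cm$^2$ for a $W_3^{(1)}$ of 9.5 TeV.

A heavy triplet also scatters through electroweak loops. That contribution is independent of the spin and by itself amounts to $2.3\times10^{-47}$ cm$^2$ \cite{loops}. Even with constructive interference the total stays below $5\times10^{-47}$ cm$^2$. The LZ limit at these masses lies above $10^{-46}$ cm$^2$ \cite{lz}, so both candidates are allowed.

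The resonance is a $p$-wave at a kinetic energy above 100 GeV and plays no role in galactic halos. A $W_3^{(1)}$ LKP does, however, share the Sommerfeld-enhanced $s$-wave annihilation of other triplets. The resulting gamma-ray limits depend on the halo profile and can be severe, and we have not analysed them. The $B^{(1)}$ LKP is an almost pure singlet and has no such enhancement.

\section{Summary and Conclusions}

A boundary kinetic term violates KK number at first order in its strength, but it disturbs the relation $m_2=2m_1$ only at third order. For a non-abelian gauge field this leaves a narrow level-2 resonance just above threshold, which decays mainly to SM particles. For $R_W$ between 0.6 and 1.2 it sets the relic density.

We have computed the resulting LKP mass in closed form, eq.~(\ref{mass}). At leading order it reaches 9.5 TeV for $W_3^{(1)}$ and 7 TeV for a $B^{(1)}$ coannihilating with $W^{(1)}$, compared with the earlier limit of 2.4 TeV for the same model. The compactification scale reaches 11.5 TeV. For colourless coannihilation the order-$g^2$ rate obeys the sharp non-relativistic bound (\ref{sharp}), and no choice of non-negative BLKTs takes the mass beyond about 11 TeV at that order. Coloured coannihilation is not covered by this bound and calls for a separate treatment of QCD effects.

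Null results at the LHC therefore cannot exclude thermal KK dark matter in nmUED, even with a standard cosmological history.

\vskip 15pt
\noindent{\Large\bf Appendix A: $n=2$ KK-excitation couplings and widths}
\setcounter{equation}{0}
\setcounter{section}{1}
\setcounter{subsection}{0}
\renewcommand{\thesection}{\Alph{section}}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\subsection{Couplings}

Gauge invariance ties the boundary interactions to the BLKTs. A gauge vertex is therefore the SM vertex times the average (\ref{avg}) of the three wave-functions, taken with the parameter of the charged field.

The orthogonality relation $\langle\psi_2\rangle_\rho=0$ gives $\int\psi_2\,dz=-2\rho b_2$. Inserting this in $\langle\psi_2\rangle_{\rho_f}$ yields eq.~(\ref{kappa}).

For $c$, write $\psi_1=N\sin\theta_1z$, where $N^2=b_1^2(1+\rho^2\theta_1^2)$, and put $\xi=\psi_1^2-N^2/2$. Then $c=\langle\xi\psi_2\rangle_\rho$ and
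\[
\xi''=-4\theta_1^2\,\xi,\qquad\xi(1)=\tfrac12b_1^2(1-\rho^2\theta_1^2),\qquad\xi'(1)=2\rho\theta_1^2b_1^2 .
\]
Green's identity and eq.~(\ref{modes}) give
\[
(\theta_2^2-4\theta_1^2)\int_{-1}^1\xi\psi_2\,dz=2b_2\left[\xi'(1)-\rho\theta_2^2\,\xi(1)\right].
\]
Adding the boundary part of the average, we find
\begin{equation}
2(1+\rho)(\theta_2^2-4\theta_1^2)\,c=2b_2\left[\xi'(1)-4\rho\theta_1^2\,\xi(1)\right]=4\rho^3\theta_1^4\,b_1^2\,b_2 ,
\end{equation}
which is eq.~(\ref{c}).

The $Z_2$-odd chirality of a KK fermion has the wave-function $-\psi_n'/\theta_n$ and no boundary term. Consider a level-$l$ gauge boson and fermions of levels $n$ and $k$, all with the same $\rho$. Let $c_e=\langle\psi_l\psi_n\psi_k\rangle_\rho$ and $c_o$ be the couplings of the even and odd chiralities. Eq.~(\ref{modes}) implies
\[
\int_{-1}^1\psi_n'\,(\psi_l\psi_k)'\,dz=2(1+\rho)\,\theta_n^2\,c_e ,
\]
and likewise for the permutations of $(l,n,k)$. Solving these three relations for $\int\psi_l\psi_n'\psi_k'\,dz$ gives
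\begin{equation}
c_o=\frac{\theta_n^2+\theta_k^2-\theta_l^2}{2\theta_n\theta_k}\,c_e .
\end{equation}
For $V^{(2)}f^{(1)}f^{(1)}$ this is $c_o=(1-\mu^2/2)\,c$, so the coupling is axial up to ${\cal O}(\delta)$. For $V^{(1)}f^{(2)}f^{(1)}$ it is $c_o=\mu c/2$, so the coupling is vector-like up to ${\cal O}(\delta)$. In each case only the small remainder produces an $s$-wave at threshold.

The overlaps are smooth in the BLKT parameters. If these differ by ${\cal O}(D)$, and $\delta\le D$, the $s$-wave couplings are therefore ${\cal O}(D)$, as used in Section IV. The purely bosonic vertices have no $s$-wave part.

\subsection{Widths}

For a two-body decay with final momentum $m_X\beta/2$ one has $g_X\Gamma=\beta\sum|{\cal M}|^2/(16\pi m_X)$.

The helicity amplitudes of the Yang-Mills vertex for $W_3^{(2)}\to W^{+(1)}W^{-(1)}$ are $g_2c\,m_X\beta A_{\lambda\lambda'}$ times a Wigner function \cite{hpzh}, with
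\[
A_{\pm\pm}=1,\qquad A_{\pm0}=A_{0\pm}=\mu,\qquad A_{00}=1+\mu^2/2,\qquad A_{\pm\mp}=0 .
\]
Since $\sum A_{\lambda\lambda'}^2=(\mu^4+20\mu^2+12)/4$, we obtain $\Gamma_{in}$ in eq.~(\ref{widths}). Each massless fermion doublet contributes $\alpha_2\kappa^2m_X/12$ to $\Gamma_{out}$, and the Higgs doublet contributes half of that. The sum is $(25/24)\,\alpha_2\kappa^2m_X$.

For Table \ref{t:3} we set $c=1/\sqrt2$ and keep the leading power of $\beta^2\simeq q$. The first row is the limit $\mu\to2$ of $\Gamma_{in}$. For $f^{(2)}\to f^{(1)}V^{(1)}$, with vector coupling $g/\sqrt2$ and without the group factor,
\begin{equation}
\sum|{\cal M}|^2=\frac{g^2}{m_V^2}\left[(m_X-m_f)^2-m_V^2\right]\left[(m_X+m_f)^2+2m_V^2\right]\longrightarrow\frac{11}{2}\,g^2m_X^2\beta^2 .
\end{equation}
In the same way $\sum|{\cal M}|^2/(g^2m_X^2\beta^2)$ equals 2 for $\Phi^{(2)}\to\Phi^{(1)}V^{(1)}$, 2 for the axial decay $V^{(2)}\to f^{(1)}\bar f^{(1)}$ (see also \cite{dkm}), and $1/2$ for $V^{(2)}\to\Phi^{(1)}\Phi^{(1)\dagger}$. The sum over gauge indices supplies a factor $d\,C$. This gives the widths in Table \ref{t:3}, and eq.~(\ref{wdef}) then gives the weights.

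There is an independent check. At threshold these decays are collinear splittings of massless five-dimensional particles with momentum fraction $1/2$, so the widths must be proportional to the splitting kernels in five dimensions. The kernels of \cite{cs}, continued to that dimension, are $9C_A/4$ for $V\to VV$ (including the symmetry factor), $11C/4$ for $f\to fV$, and $2T/3$ for $V\to f\bar f$. Here $C_A=2$ and $T=d\,C/d_V$. The corresponding widths in Table \ref{t:3} are these three numbers times the common factor $\alpha/4$.

\begin{thebibliography}{99}

\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.

\bibitem{acd} T.~Appelquist, H.-C.~Cheng and B.~A.~Dobrescu, hep-ph/0012100.

\bibitem{early} G.~Servant and T.~M.~P.~Tait, hep-ph/0206071; F.~Burnell and G.~D.~Kribs, hep-ph/0509118; K.~Kong and K.~T.~Matchev, hep-ph/0509119.

\bibitem{kaki} M.~Kakizaki, S.~Matsumoto, Y.~Sato and M.~Senami, hep-ph/0502059 and hep-ph/0508283; M.~Kakizaki, S.~Matsumoto and M.~Senami, hep-ph/0605280.

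\bibitem{cms} H.-C.~Cheng, K.~T.~Matchev and M.~Schmaltz, hep-ph/0204342.

\bibitem{bkp} G.~B\'elanger, M.~Kakizaki and A.~Pukhov, arXiv:1012.2577.

\bibitem{iks} Y.~Ishigure, M.~Kakizaki and A.~Santa, arXiv:1611.06760.

\bibitem{avnish} Avnish, K.~Ghosh, T.~Jha and S.~Niyogi, arXiv:2012.15137.

\bibitem{grs} K.~Ghosh, A.~Roy and R.~Sahu, arXiv:2602.12154.

\bibitem{blkt} M.~Carena, T.~M.~P.~Tait and C.~E.~M.~Wagner, hep-ph/0207056; T.~Flacke, A.~Menon and D.~J.~Phalen, arXiv:0811.1598; T.~Flacke, K.~Kong and S.~C.~Park, arXiv:1303.0872.

\bibitem{ddrs} A.~Datta, U.~K.~Dey, A.~Raychaudhuri and A.~Shaw, arXiv:1305.4507.

\bibitem{fkkmp} T.~Flacke, D.~W.~Kang, K.~Kong, G.~Mohlabeng and S.~C.~Park, arXiv:1702.02949.

\bibitem{gs} K.~Griest and D.~Seckel, Phys.\ Rev.\ D {\bf 43} (1991) 3191; P.~Gondolo and G.~Gelmini, Nucl.\ Phys.\ B {\bf 360} (1991) 145.

\bibitem{rsu} M.~Regis, M.~Serone and P.~Ullio, hep-ph/0612286.

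\bibitem{acs} M.~T.~Arun, D.~Choudhury and D.~Sachdeva, arXiv:1805.01642.

\bibitem{lt} T.~Lee and Y.-D.~Tsai, arXiv:2504.00076; see also \emph{Naturally Super-Resonant Dark Matter from Five-Dimensional $SO(N)$ Gauge Symmetry}, arXiv:2612.33380.

\bibitem{abe} T.~Abe, M.~Fujiwara, J.~Hisano and K.~Matsushita, arXiv:2004.00884; T.~Abe, M.~Fujiwara and J.~Hisano, arXiv:2606.16442.

\bibitem{blu} M.~Beneke, S.~Lederer and K.~Urban, arXiv:2209.14343.

\bibitem{cassel} S.~Cassel, arXiv:0903.5307.

\bibitem{hiny} J.~Hisano, K.~Ishiwata, N.~Nagata and M.~Yamanaka, arXiv:1012.5455.

\bibitem{loops} R.~J.~Hill and M.~P.~Solon, arXiv:1111.0016; J.~Hisano, K.~Ishiwata and N.~Nagata, arXiv:1504.00915.

\bibitem{lz} LZ Collaboration, arXiv:2410.17036.

\bibitem{hpzh} K.~Hagiwara, R.~D.~Peccei, D.~Zeppenfeld and K.~Hikasa, Nucl.\ Phys.\ B {\bf 282} (1987) 253.

\bibitem{dkm} A.~Datta, K.~Kong and K.~T.~Matchev, hep-ph/0509246.

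\bibitem{cs} S.~Catani and M.~H.~Seymour, hep-ph/9605323.

\end{thebibliography}

\end{document}
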